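\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Eb}{\overline{\mathbf{E}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ts}{\theta^\star}
\newcommand{\hth}{\widehat{\theta}_n}

\title{An elementary proof of the asymptotic normality of residuals\\ for stationary marked Gibbs point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
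Goodness-of-fit tests for Gibbs point processes rest on the asymptotic normality of the residuals, established by Coeurjolly and Lavancier. Their proof uses a central limit theorem for triangular arrays of random fields, obtained by Stein's method. We give a direct proof. The window is cut into separated blocks of fixed size, each block being centered given all the others, and a telescoping product turns the characteristic function of their sum into the Laplace transform of their sum of squares. The ergodic theorem does the rest. Several subdomains and several test functions are handled at once, with moments of order two only. The same telescoping product also proves the theorem on triangular arrays.
\end{abstract}

\section{Introduction}

Once a parametric model has been fitted to a spatial point pattern, its adequacy is commonly judged from the residuals of Baddeley, Turner, M{\o}ller and Hazelton \cite{BTMH}, which compare empirical versions of the two sides of the Georgii--Nguyen--Zessin (GNZ) formula. A formal test requires their limit law. For stationary marked Gibbs point processes of finite range, this law is the main result of Coeurjolly and Lavancier \cite{CL}. The residuals of one test function on several subdomains are jointly asymptotically Gaussian (Proposition~4 there), and so are the residuals of several test functions on one domain (Proposition~6). No mixing condition is involved.

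Mixing is replaced by conditional centering, an idea due to Guyon and K\"unsch \cite{GK} and developed by Jensen and K\"unsch \cite{JK} and by Comets and Jan\v{z}ura \cite{CJ}. The central limit theorems of \cite{JK,CJ} follow Bolthausen's version \cite{Bol} of Stein's method. In \cite{CL}, the window is tiled by cells whose size varies with the window. The theorem of \cite{JK} is extended accordingly to triangular arrays, with a separate argument for singular covariances. The limiting covariance is then computed region by region, and the empirical covariance of the array is shown to converge to it in $L^1$. Later work on estimation follows the same approach \cite{CDDL,CL17}. Other routes to Gaussian limits include Dedecker's projective criterion \cite{Ded}, which covers stationary conditionally centered fields with two moments on a fixed lattice, Deb's method of moments for bounded variables with dense interactions \cite{Deb}, and couplings, under further restrictions on the model \cite{HOS}. These address wider questions and have long proofs.

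The present paper shows that no central limit theorem needs to be invoked. If each of the variables $\xi_1,\dots,\xi_N$ is centered given all the others, then
\begin{equation}\label{eq-key}
\Big|\E\, e^{i\sum_k\xi_k}-\E\, e^{-\frac12\sum_k\xi_k^2}\Big|\le\sum_k\E\min\big(\xi_k^2,|\xi_k|^3\big),
\end{equation}
as one sees by exchanging the factors $e^{i\xi_k}$ for $e^{-\xi_k^2/2}$ one at a time. We take for $\xi_k$ the contributions of separated blocks of fixed size. Then $\sum_k\xi_k^2$ is an ergodic average, and the corridors between the blocks are negligible in $L^2$. Stein's method, the varying mesh, the triangular array and the singular case all disappear, and the covariance comes out of one algebraic identity.

The ingredients have classical sources. Blocks and corridors go back to Bernstein \cite{Ber}, and term-by-term replacement to Lindeberg \cite{Lin}. Variables centered given all the others are the martingale-difference fields of Nahapetian and Petrosian \cite{NP}. Inequality \eqref{eq-key} is a close relative of McLeish's product argument for martingales \cite{McL}. Since the centering is two-sided, all our factors can be kept in the unit disc, so that neither the product $\prod_k(1+i\xi_k)$ nor a stopping time is needed. Our choice of the spacing of the blocks uses an observation of Pugh and Shub \cite{PS}.

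Section~\ref{sec-back} fixes the notation. Section~\ref{sec-main} states the result and compares its assumptions with those of \cite{CL}. Two conditions which are used in the proofs of \cite{CL} but absent from the statements, ergodicity and a locally uniform bound on derivatives, are made explicit there. Section~\ref{sec-nonerg} gives the limit without ergodicity, and Section~\ref{sec-proofs} contains the proofs. Appendix~\ref{app-clt} proves the theorem of \cite{CL} on triangular arrays, although we do not use it. Appendix~\ref{app-ex} shows that the statements of \cite{CL} fail if either of the two conditions is left out.

\section{Background on Gibbs point processes and residuals}\label{sec-back}

\subsection{General notation}

We write $|\cdot|$ for the uniform norm of a vector, the cardinality of a finite set and the volume of a domain, and $\|\cdot\|$ for the Euclidean norm. A domain is a bounded Borel subset of $\R^d$, and cubes are parallel to the axes. A number $D>0$, the range, is fixed, and $\Lambda\oplus D:=\Lambda+[-D,D]^d$. The \emph{cells} are the cubes $\Delta_k:=kD+[-D/2,D/2)^d$, $k\in\Z^d$.

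Marks lie in a probability space $\M$, and $\mu$ is the product of the Lebesgue measure and the mark distribution. A marked point is written $x^m$, and $M$ is a random mark independent of everything else. For a locally finite configuration $\varphi$, we denote by $\varphi_\Lambda$ its restriction to $\Lambda\times\M$ and by $\tau_x\varphi$ its translate by $-x$.

\subsection{Marked Gibbs point processes}

Let $V(x^m|\varphi;\theta)$ be the local energy of a hereditary, translation invariant Gibbs model with parameter $\theta\in\Theta\subset\R^p$.
\begin{itemize}
\item[\textbf{[Mod]}] The law $P$ of the observed process $\Phi$ is a stationary Gibbs measure for an interior point $\ts$ of $\Theta$.
\item[\textbf{[Erg]}] $P$ is ergodic under $(\tau_x)_{x\in\R^d}$.
\end{itemize}
We use two standard facts about point processes. The first is the GNZ formula \cite{Geo76,NZb}: if $g$ is nonnegative, or if either side is finite for $|g|$, then
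\begin{equation}\label{eq-gnz}
\E\sum_{x^m\in\Phi}g(x^m,\Phi\setminus x^m)=\E\int g(x^m,\Phi)\,e^{-V(x^m|\Phi;\ts)}\mu(dx^m).
\end{equation}
The second is the mean ergodic theorem \cite{NZa}. Let $\Eb$ be the conditional expectation given the translation invariant events, so that $\Eb=\E$ under \textbf{[Erg]}. If $\Lambda\mapsto\zeta_\Lambda(\Phi)$ is a random measure of finite intensity with $\zeta_{x+\Lambda}=\zeta_\Lambda\circ\tau_x$, or a difference of two such measures, then
\begin{equation}\label{eq-erg}
|\Lambda|^{-1}\zeta_\Lambda\longrightarrow\Eb\,\zeta_{[0,1)^d}\quad\text{in }L^1
\end{equation}
as the side of the cube $\Lambda$ tends to infinity. By stationarity, the position of $\Lambda$ is irrelevant.

\subsection{Innovations and residuals}

A test function is a real measurable function satisfying $h(x^m,\varphi;\theta)=h(0^m,\tau_x\varphi;\theta)$. Put $f:=he^{-V}$ and
\[
I_\Lambda(h,\theta):=\int_{\Lambda\times\M}f(x^m,\Phi;\theta)\,\mu(dx^m)-\sum_{x^m\in\Phi_\Lambda}h(x^m,\Phi\setminus x^m;\theta).
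\]
The $h$-innovations are $I_\Lambda(h,\ts)$, and the $h$-residuals are $I_\Lambda(h,\hth)$, where $\hth$ is an estimator of $\ts$.

\section{Asymptotic normality}\label{sec-main}

The window $\Lambda_n$ is a cube, partitioned into cubes $\Lambda_{j,n}$, $j\in\J$, of common volume $v_n\to\infty$. The finite set $\J$ is fixed, and the side lengths are arbitrary real numbers.

\subsection{Assumptions}

Innovations and estimators are subject to the same list of properties.

\begin{definition}
A \emph{centered local field} is a family $Y=(Y_\Lambda)$ of real measurable functions of $\Phi$, indexed by domains, such that
\begin{itemize}
\item[(a)] $Y_{\Lambda\cup\Lambda'}=Y_\Lambda+Y_{\Lambda'}$ for disjoint $\Lambda,\Lambda'$, and $Y_{x+\Lambda}=Y_\Lambda\circ\tau_x$;
\item[(b)] $c_Y:=\sup_{\Gamma\subset\Delta_0}\E Y_\Gamma^2<\infty$;
\item[(c)] $Y_\Lambda$ is a function of $\Phi_{\Lambda\oplus D}$;
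\item[(d)] $\E(Y_\Lambda|\Phi_{\Lambda^c})=0$.
\end{itemize}
These fields form a vector space. For such a field, or a column vector of them, we set
\begin{equation}\label{eq-sigma}
\Sigma(Y):=D^{-d}\sum_{|k|\le1}\E\big(Y_{\Delta_0}Y_{\Delta_k}^T\big).
\end{equation}
\end{definition}

The matrix $\Sigma(Y)$ is symmetric by stationarity. We denote by \textbf{[H]} the following three conditions on a test function, in which the superscript $(1)$ is the gradient in $\theta$.
\begin{itemize}
\item[\textbf{[H1]}] $\E|f(0^M,\Phi;\ts)|<\infty$.
\item[\textbf{[H2]}] The $h$-innovations satisfy (b) and (c).
\item[\textbf{[H3]}] The functions $h$ and $f$ are continuously differentiable in $\theta$ on a ball $\mathcal V$ centered at $\ts$, and
\[
\E\sup_{\theta\in\mathcal V}\|f^{(1)}(0^M,\Phi;\theta)\|+\E\Big(\sup_{\theta\in\mathcal V}\|h^{(1)}(0^M,\Phi;\theta)\|\,e^{-V(0^M|\Phi;\ts)}\Big)<\infty .
\]
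\end{itemize}
The condition on the estimator is the following.
\begin{itemize}
\item[\textbf{[Est]}] $\hth-\ts=|\Lambda_n|^{-1}\mathbf U_{\Lambda_n}+o_P(|\Lambda_n|^{-1/2})$, where $\mathbf U$ is a vector of $p$ centered local fields.
\end{itemize}

\subsection{Residuals of several test functions on several subdomains}

Define
\begin{equation}\label{eq-E}
\cE(h):=\E\Big(h^{(1)}(0^M,\Phi;\ts)\,e^{-V(0^M|\Phi;\ts)}-f^{(1)}(0^M,\Phi;\ts)\Big).
\end{equation}
By the product rule, this is the vector $\E(hV^{(1)}e^{-V})$ of \cite{CL}. Given $h_1,\dots,h_s$, let $\cE$ be the $s\times p$ matrix with rows $\cE(h_a)^T$, and put
\[
\mathbf I_\Lambda:=\big(I_\Lambda(h_a,\ts)\big)_{a\le s},\qquad
\mathbf R_{\infty,\Lambda}:=\mathbf I_\Lambda-\cE\,\mathbf U_\Lambda,\qquad
\mathbf R_{j,n}:=\big(I_{\Lambda_{j,n}}(h_a,\hth)\big)_{a\le s}.
\]

\begin{theorem}\label{thm-main}
Assume \textbf{[Mod]}, \textbf{[Erg]}, \textbf{[Est]}, and \textbf{[H]} for each of $h_1,\dots,h_s$. Then $(v_n^{-1/2}\mathbf R_{j,n})_{j\in\J}$ converges in distribution to a centered Gaussian vector, whose covariance matrix $\mathbf\Sigma$ has the $s\times s$ blocks
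\begin{equation}\label{eq-cov}
\mathbf\Sigma_{jj'}=\mathbf 1_{\{j=j'\}}\,\Sigma(\mathbf I)+|\J|^{-1}\big(\Sigma(\mathbf R_\infty)-\Sigma(\mathbf I)\big),\qquad j,j'\in\J.
\end{equation}
\end{theorem}

The case $s=1$ is Proposition~4 of \cite{CL}, where $\Sigma(\mathbf I)$ and $\Sigma(\mathbf R_\infty)$ are called $\lambda_{Inn}$ and $\lambda_{Res}$. The case $|\J|=1$ is Proposition~6. The matrix $\mathbf\Sigma$ may be singular. After a first-order expansion in $\theta$, the theorem reduces to the following statement.

\begin{proposition}\label{prop-clt}
Let $P$ be stationary and ergodic, and let $Y^j$, $j\in\J$, be centered local fields. Then
\[
S_n:=v_n^{-1/2}\sum_{j\in\J}Y^j_{\Lambda_{j,n}}\ \xrightarrow{\ d\ }\ \mathcal N\Big(0,\sum_{j\in\J}\Sigma(Y^j)\Big).
\]
\end{proposition}

\subsection{Comparison with the original assumptions}

In this subsection, the labels [C1--2], [N1--4], [E1] and [E2(bis)] are those of \cite{CL}, where the translation covariance of $h$ and $\mathbf U$ is tacit.

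Condition \textbf{[H1]} is [C1], and (c) for the innovations is [N4]. Condition [N3] asks that $\E Y_{\Gamma_n}^2\to0$ for the innovations whenever the domains $\Gamma_n$ shrink to $0$. It yields an $\eta>0$ such that $\E Y_\Gamma^2\le1$ for all $\Gamma\subset[0,\eta)^d$, and (b) follows by covering $\Delta_0$ with finitely many disjoint translates of this cube. In the same way, [E2(bis)] implies \textbf{[Est]}. We do not need the third moments in [N2] and [E2(bis)], nor the almost sure convergence [E1].

Ergodicity is assumed at the start of Section~8 of \cite{CL}. Finally, [C2] and [N1] require the first and second derivatives to be integrable at $\ts$. The proof of Proposition~3 of \cite{CL} bounds the second derivatives at points between $\ts$ and $\hth$, so [N1] has to be read with a supremum over a neighborhood of $\ts$ inside the expectations. Without this reading the conclusion is false (Appendix~\ref{app-dom}). With it, [C2] and [N1] imply \textbf{[H3]} by the mean value theorem.

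\begin{remark}
Consider a locally stable exponential family whose local sufficient statistics grow at most linearly with the number of neighbors, such as the Strauss or the area-interaction model. Point counts then have all exponential moments, so \textbf{[H3]} holds for the raw, inverse, Pearson and empty space residuals.
\end{remark}

\section{The non-ergodic case}\label{sec-nonerg}

Under phase transition, a stationary Gibbs measure need not be ergodic. The limit is then a Gaussian mixture, as noted for the Takacs--Fiksel estimator in \cite{CDDL}. Let $\overline\cE$, $\overline\Sigma$ and $\overline{\mathbf\Sigma}$ be obtained by replacing $\E$ with $\Eb$ in \eqref{eq-sigma} and \eqref{eq-E}, and hence in \eqref{eq-cov}.

\begin{proposition}\label{prop-nonerg}
Under the assumptions of Theorem~\ref{thm-main} without \textbf{[Erg]}, the characteristic function of $(v_n^{-1/2}\mathbf R_{j,n})_{j\in\J}$ converges to $t\mapsto\E\exp(-\frac12t^T\overline{\mathbf\Sigma}\,t)$.
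\end{proposition}

\section{Proofs}\label{sec-proofs}

\subsection{Three lemmas}

We call integrable real variables $\xi_1,\dots,\xi_N$ \emph{mutually centered} if $\E(\xi_k|\xi_l,\,l\ne k)=0$ for every $k$.

\begin{lemma}\label{lem-key}
If $\xi_1,\dots,\xi_N$ are mutually centered and $g$ is a measurable function with $|g|\le1$, then
\[
\Big|\E\prod_ke^{i\xi_k}-\E\prod_kg(\xi_k)\Big|\le\sum_k\E\big|e^{i\xi_k}-i\xi_k-g(\xi_k)\big|.
\]
In particular, \eqref{eq-key} holds.
\end{lemma}

\begin{proof}
The difference of the two products is $\sum_k(e^{i\xi_k}-g(\xi_k))W_k$, where $W_k:=\prod_{l<k}g(\xi_l)\prod_{l>k}e^{i\xi_l}$. The inequality follows because $\E(\xi_kW_k)=0$ and $|W_k|\le1$. For \eqref{eq-key}, take $g(x)=e^{-x^2/2}$. Comparing $e^{ix}-ix$ and $g(x)$ first with $1$, then with $1-x^2/2$, we get
\[
|e^{ix}-ix-g(x)|\le\min\big(x^2,\ |x|^3/6+x^4/8\big)\le\min(x^2,|x|^3).\qedhere
\]
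\end{proof}

For a domain $A$, let $N(A)$ be the number of cells meeting $A$. For an integer $q\ge1$, let $B(q)$ be the union of the cells $\Delta_k$, $k\in\{1,\dots,q\}^d$.

\begin{lemma}\label{lem-var}
For a centered local field $Y$, we have $\E Y_A^2\le3^dc_YN(A)$ for every domain $A$, and $(qD)^{-d}\,\E Y_{B(q)}^2\to\Sigma(Y)$ as $q\to\infty$.
\end{lemma}

\begin{proof}
If $|k-l|\ge2$, then by (c) the variable $Y_{A\cap\Delta_l}$ is a function of $\Phi$ outside $\Delta_k$, so by (d) it is orthogonal to $Y_{A\cap\Delta_k}$. Thus $\E Y_A^2=\sum_{|k-l|\le1}\E(Y_{A\cap\Delta_k}Y_{A\cap\Delta_l})$, which gives the bound. For $A=B(q)$, stationarity turns this identity into
\begin{equation}\label{eq-block}
\E Y_{B(q)}^2=\sum_{|k|\le1}\E\big(Y_{\Delta_0}Y_{\Delta_k}\big)\prod_{r=1}^d(q-|k_r|),
\end{equation}
which gives the limit.
\end{proof}

Ergodicity under $\R^d$ does not imply ergodicity under a given lattice. As in \cite{PS}, a generic spacing removes this difficulty.

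\begin{lemma}\label{lem-erg}
Let $P$ be stationary and $F\in L^1(P)$. For all $L>0$ outside a countable set,
\[
|\K|^{-1}\sum_{k\in\K}F\circ\tau_{Lk}\longrightarrow\Eb F\quad\text{in }L^1
\]
as all the sides of the box $\K\subset\Z^d$ tend to infinity.
\end{lemma}

\begin{proof}
By truncation at integer levels we may take $F$ bounded, and by subtraction we may take $\Eb F=0$. Let $\nu$ be the spectral measure of $F$, given by $\E(F\cdot F\circ\tau_x)=\int e^{2\pi ix\cdot\omega}\nu(d\omega)$. Von Neumann's ergodic theorem gives $\nu(\{0\})=\E(\Eb F)^2=0$. The second moment of the average is
\[
\int\Big||\K|^{-1}\sum_{k\in\K}e^{2\pi iLk\cdot\omega}\Big|^2\nu(d\omega),
\]
which tends to $\nu(L^{-1}\Z^d)$ by dominated convergence. Now $\nu$ has countably many atoms, and each of them, being nonzero, lies in $L^{-1}\Z^d$ for only countably many $L$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-clt}}\label{sec-clt}

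\emph{First step: the blocks.} Fix $q$ and write $B=B(q)$. Choose $L\in[(q+1)D,(q+2)D]$ such that Lemma~\ref{lem-erg} applies to each of the functions $(Y^j_B)^2$, $j\in\J$. Put $B_k:=Lk+B$ and $\K_{j,n}:=\{k\in\Z^d:B_k\subset\Lambda_{j,n}\}$. The $\K_{j,n}$ are disjoint boxes whose sides tend to infinity, and $|\K_{j,n}|/v_n\to L^{-d}$. Set
\[
\xi_k:=v_n^{-1/2}\,Y^j_{B_k}\qquad(k\in\K_{j,n},\ j\in\J).
\]
For $l\ne k$, the set $B_l\oplus D$ does not meet $B_k$, so $\xi_l$ is a function of $\Phi_{B_k^c}$ by (c). By (d), the $\xi_k$ are therefore mutually centered. The right-hand side of \eqref{eq-key} equals
\[
\sum_{j\in\J}\frac{|\K_{j,n}|}{v_n}\,\E\min\Big((Y^j_B)^2,\ v_n^{-1/2}|Y^j_B|^3\Big),
\]
and tends to $0$ by dominated convergence. By Lemma~\ref{lem-erg}, $\sum_k\xi_k^2$ converges in $L^1$ to $\sigma_q^2:=L^{-d}\sum_j\E(Y^j_B)^2$. Hence \eqref{eq-key} gives
\[
\E\,e^{i\sum_k\xi_k}\longrightarrow e^{-\sigma_q^2/2}.
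\]

\emph{Second step: the corridors.} We have $S_n-\sum_k\xi_k=v_n^{-1/2}\sum_jY^j_{A_{j,n}}$, where $A_{j,n}$ is what remains of $\Lambda_{j,n}$ once the blocks it contains are removed. This set is covered by a layer of width $L$ along the boundary of $\Lambda_{j,n}$ and, in each of the $d$ directions, by slabs of width at most $2D$ repeated with period $L>qD$. Each slab meets at most three layers of cells, so
\[
N(A_{j,n})\le\frac{3d}{qD^d}\,v_n+o(v_n).
\]
By Lemma~\ref{lem-var} and the inequality $|e^{ia}-e^{ib}|\le|a-b|$, there is a constant $C$, independent of $q$, such that
\[
\limsup_{n\to\infty}\big|\E\,e^{iS_n}-e^{-\sigma_q^2/2}\big|\le Cq^{-1/2}.
\]
Let $q\to\infty$. Since $L/(qD)\to1$, Lemma~\ref{lem-var} gives $\sigma_q^2\to\sum_j\Sigma(Y^j)$, so $\E\,e^{iS_n}\to\exp(-\frac12\sum_j\Sigma(Y^j))$. Applying this to the fields $tY^j$, $t\in\R$, ends the proof.\qed

\subsection{Proof of Theorem~\ref{thm-main}}\label{sec-thm}

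\emph{First step: the innovations are centered local fields.} Let $h$ be one of the test functions. Only (d) needs checking. Let $W$ be a bounded measurable function of $\varphi_{\Lambda^c}$. Removing a point of $\Lambda$ does not change $W$, so \eqref{eq-gnz} with $g(x^m,\varphi)=\mathbf 1_\Lambda(x)W(\varphi)h(x^m,\varphi;\ts)$ reads $\E(W I_\Lambda(h,\ts))=0$. The required integrability is \textbf{[H1]}.

\medskip
\emph{Second step: expansion in $\theta$.} This is the usual Taylor argument, as in \cite{CL}. By \textbf{[H3]}, the map $\theta\mapsto I_\Lambda(h,\theta)$ is almost surely continuously differentiable on $\mathcal V$, with gradient
\[
G_\Lambda(\theta)=\int_{\Lambda\times\M}f^{(1)}(x^m,\Phi;\theta)\,\mu(dx^m)-\sum_{x^m\in\Phi_\Lambda}h^{(1)}(x^m,\Phi\setminus x^m;\theta).
\]
Take $\Lambda=\Lambda_{j,n}$. By \eqref{eq-erg} and \eqref{eq-gnz}, $v_n^{-1}G_\Lambda(\ts)\to-\cE(h)$ in $L^1$. Let $\mathcal V_n$ be the ball of center $\ts$ and radius $v_n^{-1/4}$. Omitting the arguments $0^M$ and $\Phi$, we obtain from \eqref{eq-gnz} and stationarity
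\begin{multline*}
v_n^{-1}\,\E\sup_{\theta\in\mathcal V_n}\|G_\Lambda(\theta)-G_\Lambda(\ts)\|\\
\le\E\sup_{\theta\in\mathcal V_n}\|f^{(1)}(\theta)-f^{(1)}(\ts)\|+\E\Big(\sup_{\theta\in\mathcal V_n}\|h^{(1)}(\theta)-h^{(1)}(\ts)\|\,e^{-V(\ts)}\Big),
\end{multline*}
which tends to $0$ by dominated convergence. Thus $\sup_{\theta\in\mathcal V_n}\|v_n^{-1}G_\Lambda(\theta)+\cE(h)\|=o_P(1)$. By \textbf{[Est]} and Lemma~\ref{lem-var}, $\hth-\ts=O_P(v_n^{-1/2})$, and in particular $P(\hth\in\mathcal V_n)\to1$. The mean value theorem, applied to each test function, now gives
\begin{equation}\label{eq-lin}
\mathbf R_{j,n}=\mathbf I_{\Lambda_{j,n}}-v_n\,\cE(\hth-\ts)+o_P(v_n^{1/2})=\mathbf I_{\Lambda_{j,n}}-|\J|^{-1}\cE\,\mathbf U_{\Lambda_n}+o_P(v_n^{1/2}).
\end{equation}

\emph{Third step: conclusion.} Let $t=(t_j)_{j\in\J}$ with $t_j\in\R^s$, and let $\bar t$ be the mean of the $t_j$. Since $\mathbf U_{\Lambda_n}=\sum_j\mathbf U_{\Lambda_{j,n}}$, \eqref{eq-lin} yields
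\[
\sum_jt_j^T\mathbf R_{j,n}=\sum_jY^j_{\Lambda_{j,n}}+o_P(v_n^{1/2}),\qquad Y^j:=(t_j-\bar t)^T\mathbf I+\bar t^{\,T}\mathbf R_\infty .
\]
Proposition~\ref{prop-clt} applies to these fields. The map $\Sigma$ is quadratic and $\sum_j(t_j-\bar t)=0$, so the cross terms cancel in the limiting variance:
\[
\sum_j\Sigma(Y^j)=\sum_j(t_j-\bar t)^T\Sigma(\mathbf I)(t_j-\bar t)+|\J|\,\bar t^{\,T}\Sigma(\mathbf R_\infty)\,\bar t=t^T\mathbf\Sigma\,t .
\]
The theorem follows by the Cram\'er--Wold device.\qed

\subsection{Proof of Proposition~\ref{prop-nonerg}}

We first recall why, for any domain $A$, an invariant random variable is almost surely a function of $\Phi_{A^c}$ (compare \cite[Proposition~14.9]{Geo}). If $F$ is bounded and depends on a bounded region, then $\Eb F$ has this property, by Lemma~\ref{lem-erg} with boxes far from $A$. Such functions $F$ are dense in $L^1$, which proves the claim.

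Property (c) was only used to say that $Y_\Lambda$ is almost surely a function of $\Phi_{A^c}$ when the domain $A$ does not meet $\Lambda\oplus D$. By the claim, this weaker property, as well as (a), (b) and (d), is preserved when $Y$ is multiplied by a bounded invariant variable. So Lemma~\ref{lem-var} holds for linear combinations of centered local fields with bounded invariant coefficients. Multiplying by indicators of invariant events, we see that \eqref{eq-block} holds for them with $\Eb$ in place of $\E$.

Now apply Section~\ref{sec-clt} to such combinations. The only change is that $\sum_k\xi_k^2$ converges to the random variable $L^{-d}\sum_j\Eb(Y^j_B)^2$, which tends almost surely to $\sum_j\overline\Sigma(Y^j)$ as $q\to\infty$. We obtain
\begin{equation}\label{eq-mix}
\E\,e^{iS_n}\longrightarrow\E\exp\Big(-\frac12\sum_j\overline\Sigma(Y^j)\Big).
\end{equation}
By \eqref{eq-erg}, the expansion \eqref{eq-lin} holds with $\overline\cE$ in place of $\cE$, so the fields $Y^j$ of Section~\ref{sec-thm} have invariant coefficients. Multiplying them by $\mathbf 1_{\{\|\overline\cE\|\le r\}}$ makes these coefficients bounded, and changes each side of \eqref{eq-mix} by at most $2P(\|\overline\cE\|>r)$. Letting $r\to\infty$ gives \eqref{eq-mix} for the $Y^j$ themselves, and $\sum_j\overline\Sigma(Y^j)=t^T\overline{\mathbf\Sigma}\,t$ as before.\qed

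\appendix

\section{Central limit theorem for triangular arrays}\label{app-clt}

The next statement is Theorem~21 of \cite{CL}, with convergence in $L^1$ relaxed to convergence in probability in (iv). We use Lemma~\ref{lem-key} twice. With $g(x)=e^{-x^2/2}$ it gives the Gaussian limit, and with $g=1$ it gives a law of large numbers, which takes the place of the ergodic theorem.

\begin{theorem}
For each $n$, let $(X_{n,l})_{l\in\Z^d}$ be a random field with values in a measurable space, let $\K_n\subset\Z^d$ be finite, and for $k\in\K_n$ let $\mathbf Z_{n,k}\in\R^p$ be a measurable function of $(X_{n,l})_{|l-k|\le1}$. Assume that
\begin{itemize}
\item[(i)] $\sup_{n}\sup_{k\in\K_n}\E|\mathbf Z_{n,k}|^3<\infty$;
\item[(ii)] $\E(\mathbf Z_{n,k}|X_{n,l},\,l\ne k)=0$ for all $n$ and $k\in\K_n$;
\item[(iii)] $|\K_n|\to\infty$;
\item[(iv)] $|\K_n|^{-1}\sum_{k,l\in\K_n,\,|k-l|\le1}\mathbf Z_{n,k}\mathbf Z_{n,l}^T$ converges in probability to a deterministic matrix $\Sigma\ge0$.
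\end{itemize}
Then $|\K_n|^{-1/2}\sum_{k\in\K_n}\mathbf Z_{n,k}\xrightarrow{\ d\ }\mathcal N(0,\Sigma)$.
\end{theorem}

\begin{proof}
Fix $u\in\R^p$ and put $N=|\K_n|$, $z_k=N^{-1/2}u^T\mathbf Z_{n,k}$ and $\sigma^2=u^T\Sigma u$. By (i) and (ii), for some constant $c$,
\begin{equation}\label{eq-z}
\|z_k\|_{L^3}\le cN^{-1/2},\qquad\E(z_k\,|\,z_l,\ |l-k|\ge2)=0 .
\end{equation}
Fix an integer $L\ge2$ and put $\varepsilon=3^ddc^2/L$. By averaging over $r$, there is a residue $r$ for which the set $\mathcal C$ of sites of $\K_n$ having a coordinate congruent to $r$ modulo $L$ has at most $dN/L$ elements. By \eqref{eq-z}, $\E(\sum_{k\in\mathcal C}z_k)^2\le\varepsilon$.

The other sites fall into at most $N$ blocks $b$. Each lies in a cube of $(L-1)^d$ sites, and distinct blocks are at distance at least $2$. The sums $\xi_b=\sum_{k\in b}z_k$ are thus mutually centered, and \eqref{eq-key} gives
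\begin{equation}\label{eq-arr}
\E\,e^{i\sum_b\xi_b}-\E\,e^{-\frac12\sum_b\xi_b^2}=O(N^{-1/2}).
\end{equation}
Expanding the squares, we find
\[
\sum_b\xi_b^2=\sum_{|k-l|\le1}z_kz_l-Q+\sum_{k\notin\mathcal C}\eta_k,\qquad\text{where }\ \eta_k:=z_k\sum_{l\in b,\ |l-k|\ge2}z_l\ \text{ for }k\in b,
\]
and where $Q$ collects the terms of the first sum on the right with $k$ or $l$ in $\mathcal C$. That sum tends to $\sigma^2$ in probability by (iv), and $\E|Q|\le2\varepsilon$.

Sites of one class modulo $L\Z^d$ lie in distinct blocks, so by \eqref{eq-z} the corresponding $\eta_k$ are mutually centered. Moreover $\E|\eta_k|^{3/2}\le(L^dc^2/N)^{3/2}$ by H\"older's inequality. Since $|e^{ix}-ix-1|\le|x|^{3/2}$, Lemma~\ref{lem-key} with $g=1$ shows that the sum of the $\eta_k$ over a class has characteristic function $1+O(N^{-1/2})$ at every point. There are at most $L^d$ classes, so $\sum_{k\notin\mathcal C}\eta_k\to0$ in probability.

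As $x\mapsto e^{-x/2}$ is bounded and $\frac12$-Lipschitz on $[0,\infty)$, these estimates and \eqref{eq-arr} give
\[
\limsup_{n\to\infty}\big|\E\,e^{i\sum_kz_k}-e^{-\sigma^2/2}\big|\le\sqrt\varepsilon+\varepsilon .
\]
It remains to let $L\to\infty$.
\end{proof}

\section{Assumptions [H3] and [Erg] on two examples}\label{app-ex}

Both examples satisfy the assumptions of Propositions~4 and~6 of \cite{CL} taken literally. In both, $s=|\J|=1$.

\subsection{Integrability of the derivatives at $\ts$ is not enough}\label{app-dom}

Take uniform marks on $(-1,1)$, $V(x^m|\varphi;\theta)=\theta$, $\Theta=[-1,1]$ and $\ts=0$, so that $\Phi$ is a Poisson process of intensity $1$. Let $N_n$ be its number of points in $\Lambda_n$, and let $\hth$ be $\log(v_n/N_n)$ projected onto $\Theta$. This estimator satisfies [E1] and [E2(bis)] with $\mathbf U_\Lambda=|\Lambda|-|\Phi_\Lambda|$. Let
\[
h(x^m,\varphi;\theta)=\frac{m\,\theta^4}{(m^2+\theta^2)^4}\qquad(h=0\text{ if }m=0).
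\]
For each $m$, this function is smooth in $\theta$ and vanishes at $0$ together with its first two derivatives. For each $\theta$, it is bounded in $m$. So [C1--2] and [N1--4] hold, and $\mathbf\Sigma=0$.

Since $h$ is odd in $m$, the integral in the residual vanishes. Given $N_n$, the residual is therefore a sum of independent symmetric terms. With probability tending to $1$, we have $v_n^{-2/3}\le|\hth|\le v_n^{-1/3}$ and $N_n\ge v_n/2$. On this event, the conditional probability that some mark satisfies $|\hth|\le|m|\le2|\hth|$ is $1-(1-|\hth|)^{N_n}$, which tends to $1$. The term of such a mark has modulus at least $5^{-4}|\hth|^{-3}\ge5^{-4}v_n$. L\'evy's inequality for symmetric summands then gives
\[
\liminf_{n\to\infty}P\big(|I_{\Lambda_n}(h,\hth)|\ge5^{-4}v_n\big)\ge\tfrac12 ,
\]
so the normalized residuals are not even tight.

\subsection{Stationarity is not enough}

In the Widom--Rowlinson model, $\M=\{1,2\}$, and $V(x^m|\varphi;\theta)$ is $+\infty$ if a point of the other type lies within Euclidean distance $1$ of $x$, and $\theta$ otherwise. When the activity $e^{-\ts}$ is large, there is an ergodic Gibbs measure under which the two types have different intensities $\rho_1\ne\rho_2$ \cite{Rue,CCK}. Let $P$ be the average of this measure and of its image under the exchange of types. Take $h=\mathbf 1_{\{m=1\}}$, $\hth=\ts$ and $\mathbf U=0$.

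Given the points of type $2$, those of type $1$ form a Poisson process, and $-I_\Lambda(h,\ts)$ is their centered count in $\Lambda$. By Lemma~\ref{lem-var}, $\Sigma(\mathbf I)$ thus equals $\rho_1$ in one phase and $\rho_2$ in the other. Theorem~\ref{thm-main}, applied in each phase, gives the limit $\frac12\mathcal N(0,\rho_1)+\frac12\mathcal N(0,\rho_2)$ under $P$, which is not Gaussian.

\end{document}
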